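\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bu}{{\bf u}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cX}{{\cal X}}
\newcommand{\om}{\overline{m}_N}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title{Average Density of States for Matrices with Random Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N\times N$ real symmetric ($\beta=1$) and Hermitian ($\beta=2$) matrices whose entries have fixed moduli and independent random signs. For almost every choice of the moduli, we prove that the average density of states converges to the semicircle law, uniformly in the bulk, on intervals as short as $2^{-(1-\delta)\beta N^2/2}$. The exponent is optimal. At a given energy, we locate the smallest possible scale up to a factor $N^\delta$. Convergence at most energies holds even if all moduli outside of a single generic row are equal.
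\end{abstract}

\section{Introduction}\label{sec:intro}

When Wigner first derived the semicircle law in \cite{W}, the randomness of his matrices consisted of independent signs. Much of the later work on random matrices shows that such a crude source of randomness produces the same spectral statistics as the Gaussian ensembles, on finer and finer scales. This cannot continue forever. There are only finitely many choices of signs, and so the average density of states is a finite sum of point masses. In this paper we ask at which resolution these point masses become visible. For typical values of the moduli, we find that they remain invisible essentially down to their mean distance, which is of the order $e^{-cN^2}$.

\medskip

We work with the following ensembles.

\begin{definition}\label{def}
Let $\beta\in\{1,2\}$. An ensemble of \emph{matrices with random signs} consists of $N\times N$ matrices $H=H^*$ with $H_{jj}=N^{-1/2}\sigma_{jj}a_{jj}$ and, for $j<k$,
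\[
H_{jk}=\frac{\sigma_{jk}a_{jk}}{\sqrt N}\quad(\beta=1),\qquad
H_{jk}=\frac{\sigma_{jk}a_{jk}+i\,\sigma'_{jk}a'_{jk}}{\sqrt N}\quad(\beta=2).
\]
The $\sigma_{jk},\sigma'_{jk}$ are independent uniform signs, and $\P_\sigma,\E_\sigma$ refer to them alone. The collection $a$ of the positive numbers $a_{jk},a'_{jk}$, which we call moduli, is the \emph{profile} of the ensemble.
\end{definition}

The profile is frozen; we never average over it in the density of states. To say which profiles are typical, we fix a probability density $h=\varphi^2$, with a real $\varphi\in C_c^\infty(0,\infty)$ and $\int s^2h(s)\,ds=1/\beta$. We denote by $\P_a,\E_a$ the law under which the moduli are independent with density $h$. The support of $h$ may be an arbitrarily short interval around $\beta^{-1/2}$. Let $\cN[I]$ be the number of eigenvalues of $H$ in the interval $I$. The \emph{average density of states} on the scale $\eta$ is
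\[
\rho_{N,\eta}(E)=\E_\sigma\,\frac{\cN[E-\frac\eta2;E+\frac\eta2]}{N\eta}\,,
\]
and we compare it with $\rho_{sc}(E)=(2\pi)^{-1}\sqrt{(4-E^2)_+}$.

\medskip

For $\eta\gg1/N$ the density of states is close to $\rho_{sc}$ even without averaging. This is the local semicircle law; see \cite{ESY}, and \cite{EYY} for Bernoulli entries with a non-constant profile. For $\eta$ of the order $1/N$, and by a small power of $N$ below it, convergence of the average follows from universality at fixed energy \cite{BEYY,LSY,AEK,EKS}. Maltsev and Schlein proved in \cite{MS} that there is no lower limit on $\eta$ for Hermitian Wigner matrices whose entries have a sufficiently regular density. In our notation, their theorem concerns averages of the type $\E_a\,\rho_{N,\eta}$.

For discrete entries there must be a lower limit, as noted for example in \cite[Section 1.7]{E}. Conjugation with a diagonal matrix of signs does not change the eigenvalues. Hence $H$ has at most $2M_N$ different spectra, where
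\[
M_N=2^{\beta N(N-1)/2}.
\]
For every profile, it follows that
\begin{equation}\label{eq:obstr}
\big|\{E\in\bR:\rho_{N,\eta}(E)\neq0\}\big|\le 2NM_N\,\eta .
\end{equation}
Thus the semicircle law fails for $\eta\ll(NM_N)^{-1}$.

Known results for discrete entries stop very far from this limit. Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS} bounded the probability that a symmetric Wigner matrix has an eigenvalue near zero, with the correct order, down to the scale $e^{-cN}$. For matrices without symmetry, Sah, Sahasrabudhe and Sawhney \cite{SSS} found the asymptotics of the least singular value on such scales, and the optimal exponential rate $2^{-N}$ is reached in \cite{T,HSW,G}. The same rate for the singularity of symmetric sign matrices was obtained in \cite{O}. There is a natural barrier here. If one conditions on a minor and uses the randomness of the remaining row, one cannot resolve probabilities smaller than $2^{-\beta N}$. To approach (\ref{eq:obstr}), essentially all signs must contribute to the position of a single eigenvalue.

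\medskip

Our main result is that (\ref{eq:obstr}) is the only obstruction for typical profiles. We state it first for the Stieltjes transform. Let
\[
m_N(z)=\frac1N\tr\frac1{H-z},\qquad \om(z)=\E_\sigma\, m_N(z),\qquad m_{sc}(z)=\int\frac{\rho_{sc}(x)\,dx}{x-z}\,.
\]

\begin{theorem}\label{thm:main}
Let $H$ be as in Definition \ref{def}, and fix $\kappa,\delta>0$.
\begin{itemize}
\item[1)] $\P_a$-almost surely, for any coupling of the profiles with different $N$,
\[
\lim_{N\to\infty}\ \sup_{|E|\le2-\kappa}\ \sup_{M_N^{-1+\delta}\le\eta\le1}\big|\Im\om(E+i\eta)-\Im m_{sc}(E+i\eta)\big|=0 .
\]
\item[2)] The difference $\Im\om(E+i\eta)-\Im m_{sc}(E+i\eta)$ tends to zero in $\P_a$-probability, at a rate which is uniform in $|E|\le2-\kappa$ and $N^\delta(NM_N)^{-1}\le\eta\le1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Fix $\kappa,\delta>0$ and a sequence $\eta(N)\to0$. If $\eta(N)\ge M_N^{-1+\delta}$, then, $\P_a$-almost surely,
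\[
\lim_{N\to\infty}\ \sup_{|E|\le2-\kappa}\big|\rho_{N,\eta(N)}(E)-\rho_{sc}(E)\big|=0 .
\]
If only $\eta(N)\ge N^\delta(NM_N)^{-1}$, then $\rho_{N,\eta(N)}(E)\to\rho_{sc}(E)$ in $\P_a$-probability, for every $|E|<2$.
\end{corollary}

By (\ref{eq:obstr}), the first statement is optimal up to $M_N^\delta$ and the second up to $N^\delta$. Some condition on the profile is needed. If $\beta=1$ and all moduli are equal, the first two rows coincide with probability $2^{-N}$, and convergence fails at $E=0$ for $\eta\ll2^{-N}/N$. If we allow a small set of exceptional energies, however, one generic row is enough.

\begin{theorem}\label{thm:row}
Let the moduli of $H_{12},\dots,H_{1N}$ form a vector $\ba$ with independent components of density $h$, and let all other moduli be equal to $\beta^{-1/2}$. If $\eta(N)\to0$ and $\eta(N)\ge M_N^{-1+\delta}$ for some $\delta>0$, then
\[
\lim_{N\to\infty}\E_\ba\int_\bR\big|\rho_{N,\eta(N)}(E)-\rho_{sc}(E)\big|\,dE=0 .
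\]
\end{theorem}

Thus one fixed weighted row, attached to an ordinary Bernoulli matrix, brings the average density of states to the optimal scale. We do not know whether this row can be dispensed with.

\medskip

Below, $C,c>0$ are constants independent of $N$, which may depend on $h$ and on the fixed parameters, and $N$ is always large. We first derive the corollary.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\eta=\eta(N)$, $E_\pm=E\pm\eta/2$ and $I=[E_-;E_+]$. Fix a large $L$ and put $\gamma=\eta/\sqrt L$. The function $\chi(x)=\pi^{-1}\int_I\Im(x-y-i\eta/L)^{-1}dy$ takes values in $[0,1]$. At distance $r$ from $\{E_-,E_+\}$ it differs from ${\bf 1}_I$ by at most $\gamma^2/r^2$. Hence $|\chi(x)-{\bf 1}_I(x)|\le C\sum_\pm\gamma^2/((x-E_\pm)^2+\gamma^2)$, and
\[
\Big|\rho_{N,\eta}(E)-\frac1{\pi\eta}\int_I\Im\om(y+i\eta/L)\,dy\Big|\le\frac C{\sqrt L}\sum_\pm\Im\om(E_\pm+i\gamma).
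\]
We apply Theorem \ref{thm:main} with $\kappa/2$ and $\delta/2$, and let first $N$ and then $L$ tend to infinity. In the second statement, convergence in probability passes to the integral, because the integrand is at most $C_L\Im\om(E+i\eta/L)$ by Harnack's inequality.
\end{proof}

To prove Theorem \ref{thm:main}, we split $\om$ into a slowly and a rapidly varying part. Let $B^{(j)}$ be the minor of $H$ without the $j$-th row and column, and let $\bb^{(j)}$ be the $j$-th column without its diagonal entry. With $G=(H-z)^{-1}$, the Schur complement formula reads
\[
G_{jj}=-\frac1{w_j}=i\int_0^\infty e^{itw_j}dt,\qquad w_j(z)=z-H_{jj}+\big\langle\bb^{(j)},(B^{(j)}-z)^{-1}\bb^{(j)}\big\rangle .
\]
Here $\Im w_j\ge\Im z$. For $T\ge1$ we write $\om=L_T+R_T$, with
\begin{equation}\label{eq:LR}
L_T(z)=\frac iN\sum_{j}\E_\sigma\int_0^Te^{itw_j}dt,\qquad R_T(z)=\frac iN\sum_{j}\E_\sigma\int_T^\infty e^{itw_j}dt .
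\end{equation}
Both functions are analytic in $z$, and $|L_T|\le T$. The heart of the paper is the next proposition, according to which $R_T$ is negligible.

\begin{proposition}\label{prop}
Fix $\kappa,\eps,\delta\in(0,1/2)$ and $D>0$. Let $z=E+i\eta$ with $|E|\le2-\kappa$ and $(NM_N)^{-1}\le\eta\le1/N$, and let $T\ge\eta^{-\eps}$. Then
\begin{equation}\label{eq:prop1}
\E_a|R_T(z)|^2\le C\eta^D+\frac{CN^\delta}{N\eta M_N}+\frac{e^{CN\log N}}{\eta^{3/4}M_N}\,.
\end{equation}
If $M_N^{-1+\delta}\le\eta\le M_N^{-1/4}$ and $p=\lceil2/\delta\rceil$, then also
\begin{equation}\label{eq:prop2}
\E_a|R_T(z)|^{2p}\le M_N^{-3/2}.
\end{equation}
\end{proposition}

Taking moments with respect to a parameter is a familiar way to show that a singular measure is typically well spread. It is used for Bernoulli convolutions in \cite{So,PS} and for random subset sums in \cite{L}. As in \cite{ESY,MS}, we integrate over one row of the matrix. The new point is that the second moment involves two different sign patterns, and that the difference of their resolvents has many large singular values, apart from $e^{CN\log N}$ exceptions for each pattern. This is a deterministic count, and so it is not subject to the barrier $2^{-\beta N}$. Proposition \ref{prop} is proven in Section \ref{sec:prop}. The results which we quote from random matrix theory are collected there in Lemma \ref{lm:known}.

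\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\delta<1/3$. By part 2) of Lemma \ref{lm:known}, there is $\eps\in(0,1/2)$ such that the claims hold for $\eta\ge N^{-1-2\eps}$. We put
\[
\eta_\ell=2^{-\ell}/N,\qquad T_\ell=2^{\ell/10},
\]
and we call an integer $\ell$ admissible if $2^\ell\ge N^\eps$ and $\eta_\ell\ge M_N^{-1+\delta}$. There are at most $N^2$ admissible $\ell$. We claim that for every $D$, with $\P_a$-probability at least $1-N^{-D}$,
\begin{equation}\label{eq:Rsup}
|R_{T_\ell}(E+i\eta)|\le N^{-3}\quad\text{for all admissible $\ell$, $|E|\le2-\kappa$, $\eta_{\ell+1}\le\eta\le\eta_\ell$}.
\end{equation}
Indeed, let $Q_\ell$ be the rectangle $|E|\le2-\kappa/2$, $\eta_\ell/4\le\eta\le2\eta_\ell$. On $Q_\ell$ we have $T_\ell\ge\eta^{-\eps/30}$. By subharmonicity, the supremum of $|R_{T_\ell}|^q$ over the region in (\ref{eq:Rsup}) is at most $C\eta_\ell^{-2}\int_{Q_\ell}|R_{T_\ell}|^q$. Its expectation is therefore at most $C\eta_\ell^{-1}\sup_{Q_\ell}\E_a|R_{T_\ell}|^q$. If $\eta_\ell\ge M_N^{-3/10}$, we use (\ref{eq:prop1}) and $q=2$. Otherwise we use (\ref{eq:prop2}), with $\delta/2$, and $q=2p$. In both cases the result is smaller than any power of $1/N$, and (\ref{eq:Rsup}) follows from Markov's inequality. This argument applies to every value of $\kappa,\eps,\delta$.

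Since $|L_T|\le T$, (\ref{eq:Rsup}) yields the crude bound $|\om|\le2(N\eta)^{-1/10}$ in its range. Up to the factor $\sqrt{N/(N-1)}$, each minor $B^{(j)}$ is again an ensemble as in Definition \ref{def}. We apply the crude bound to the minors, with parameters $\kappa/2,\eps/4,1/4$, on the scale $\gamma_\ell=2^{-\ell/2}/N$. With $\P_a$-probability at least $1-N^{-D}$, we get
\begin{equation}\label{eq:crude}
\E_\sigma\,\frac1N\Im\tr\big(B^{(j)}-E-i\gamma_\ell\big)^{-1}\le C2^{\ell/20}
\end{equation}
for all $j$, all admissible $\ell$ and all $|E|\le2-\kappa$.

Next we consider $L_T$. Let $z=E+i\eta$ and $z_\ell=E+i\eta_\ell$, with any $0<\eta\le\eta_\ell$. Denote by $\mu_\alpha,\bu_\alpha$ the eigenvalues and eigenvectors of $B^{(j)}$, and put $c_\alpha=|\langle\bu_\alpha,\bb^{(j)}\rangle|^2$. Then
\begin{equation}\label{eq:dw}
|w_j(z)-w_j(z_\ell)|\le\eta_\ell\Big(1+\sum_\alpha\frac{c_\alpha}{(\mu_\alpha-E)^2}\Big).
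\end{equation}
The average of $c_\alpha$ over the signs of $\bb^{(j)}$ is at most $C/N$. Since $\min(1,\cdot)$ is concave and subadditive, and $\eta_\ell/N=\gamma_\ell^2$, we find from (\ref{eq:crude})
\[
\E_\sigma\min\big(1,|w_j(z)-w_j(z_\ell)|\big)\le\eta_\ell+C\,\E_\sigma\sum_\alpha\frac{\gamma_\ell^2}{(\mu_\alpha-E)^2+\gamma_\ell^2}\le C2^{-\ell/2+\ell/20}.
\]
For $t\le T$ and $w,w'$ in the upper half plane, $|e^{itw}-e^{itw'}|\le2T\min(1,|w-w'|)$. Therefore
\begin{equation}\label{eq:Ldiff}
|L_{T_\ell}(z)-L_{T_\ell}(z_\ell)|\le CT_\ell^2\,2^{-\ell/2+\ell/20}=C2^{-\ell/4}.
\end{equation}
Together with (\ref{eq:Rsup}), this gives $|\om(z)-\om(z_\ell)|\le2N^{-3}+C2^{-\ell/4}$ for $\eta_{\ell+1}\le\eta\le\eta_\ell$. We sum over the admissible $\ell$, starting from the smallest one, $\ell_0$. We obtain $|\om(z)-\om(z_{\ell_0})|\le CN^{-\eps/4}$ for all $M_N^{-1+\delta}\le\eta\le\eta_{\ell_0}$. Since $\eta_{\ell_0}\ge N^{-1-2\eps}$, part 1) follows from the Borel--Cantelli lemma.

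In part 2) it remains to consider $\eta\le M_N^{-1+\delta}$. We choose $\ell$ with $\eta_\ell\le M_N^{-1/2}<2\eta_\ell$. Then $T_\ell\ge\eta^{-1/30}$, and (\ref{eq:prop1}), with $\delta/2$, gives $\E_a|R_{T_\ell}(z)|^2\le CN^{-\delta/2}$. By (\ref{eq:Rsup}) and (\ref{eq:Ldiff}), $\om(z)-\om(z_\ell)\to0$ in probability. At $z_\ell$ we can use part 1).
\end{proof}

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

By Minkowski's inequality and symmetry, it is enough to bound the term $j=1$ in (\ref{eq:LR}), with $H_{11}$ fixed. We write $B=B^{(1)}$, $\bb=\bb^{(1)}$ and $w=w_1$. We collect the moduli of $\bb$ in a vector $\ba\in\bR^d$, $d=\beta(N-1)$, and their signs in a diagonal matrix $S$. Put $\widehat B=B$ if $\beta=1$, and
\[
\widehat B=\begin{pmatrix}\Re B&-\Im B\\ \Im B&\Re B\end{pmatrix}\qquad\text{if }\beta=2 ,
\]
with real and imaginary parts taken entrywise. The matrix $X=S\widehat BS$ is real symmetric and has the eigenvalues of $B$, each repeated $\beta$ times. Moreover,
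\[
w=z-H_{11}+\frac1N\,\ba\cdot(X-z)^{-1}\ba .
\]

Given the moduli of $B$, the matrix $X$ is uniformly distributed on a set $\cX$ with $|\cX|=M_N/\beta$. For $\beta=1$ this is clear. For $\beta=2$, two pairs $(S,B)$ and $(S',B')$ give the same $X$ only if $SS'={\rm diag}(S_1,\pm S_1)$, because $\Re B$ has no vanishing entry. Each such $S'$ occurs for exactly one $B'$, so each $X$ comes from $2^N$ of the $2^{N^2-1}$ sign patterns. Note that $\|X\|\le C\sqrt N$, and that two elements of $\cX$ differ by at least $c/\sqrt N$ in some entry. We have to estimate
\[
R=\frac1{|\cX|}\sum_{X\in\cX}Y_X,\qquad Y_X=i\int_T^\infty e^{itw}dt .
\]

Let $s_1(K)\ge s_2(K)\ge\dots$ be the singular values of a matrix $K$. Expectations over $\ba$ will be bounded with Proposition \ref{prop:osc} below. For complex symmetric $K$ with $\Im K\ge0$ and every fixed $k$, it gives
\begin{equation}\label{eq:osc}
\big|\E_\ba\, e^{i\ba\cdot K\ba}\big|\le C_k\big(1+\max\{s_{2k-1}(K),s_k(\Re K)\}\big)^{-k/2}.
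\end{equation}
If $w,w'$ correspond to $X,X'\in\cX$, and $t,t'\ge0$, then
\begin{equation}\label{eq:K}
\big|\E_\ba\, e^{i(tw-t'\overline{w'})}\big|=e^{-\eta(t+t')}\big|\E_\ba\, e^{i\ba\cdot K\ba}\big|,\qquad K=\frac1N\Big[\frac t{X-z}-\frac{t'}{X'-\bar z}\Big],
\end{equation}
and $\Im K\ge0$. The integer $k$ will be large, depending only on $\eps,\delta,D$.

\medskip

We start by reducing the problem to $T\ge N^{10}$. Suppose that $T<N^{10}$. Then $\eta\ge N^{-10/\eps}$. It is therefore enough to show that, for $N^\eps\le t=t'\le N^{10}$ and independent $X,X'$, the expectation of (\ref{eq:K}) is smaller than any prescribed power of $1/N$.

The following statements hold with probability $1-N^{-D'}$, for any $D'$, by part 1) of Lemma \ref{lm:known}. The matrix $X$ has $2k$ orthonormal eigenvectors with eigenvalues within $N^{-1+\eps/2}$ of $E$; let $U$ be their span. Let $P'$ be the spectral projection of $X'$ for $[E-\gamma;E+\gamma]$, with $\gamma=N^{-1/2}$. Each of the $2k$ eigenvectors $\bu$ is independent of $X'$, and so
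\[
\|P'\bu\|^2\le2\gamma\Im\langle\bu,(X'-E-i\gamma)^{-1}\bu\rangle\le C\gamma .
\]
Hence $\|P'\bu\|\le\|\bu\|/2$ on all of $U$. Since $U$ is invariant under $X$, every unit vector $\bu\in U$ satisfies
\[
\Big\|(1-P')\Big[\frac1{X-z}-\frac1{X'-\bar z}\Big]\bu\Big\|\ge\frac12\big\|(X-z)^{-1}\bu\big\|-\frac1\gamma\ge cN^{1-\eps/2}.
\]
Thus $s_{2k}(K)\ge ctN^{-\eps/2}\ge cN^{\eps/2}$, and (\ref{eq:osc}) gives the bound $CN^{-k\eps/4}$. From now on, $T\ge N^{10}$.

\medskip

We turn to the second moment. Observe that
\[
N(X-z)\,K\,(X'-\bar z)=Z(t,t')+i\eta(t+t'),\qquad Z(t,t')=t(X'-E)-t'(X-E).
\]
Since $Z(t,t')$ is real symmetric, this implies, for every $j$,
\begin{equation}\label{eq:KZ}
s_j(K)\ge cN^{-2}s_j\big(Z(t,t')\big).
\end{equation}
We call the pair $X,X'$ \emph{close} if $s_{2k}(Z(t,t'))\le1/N$ for some $t,t'\ge0$ with $\max(t,t')=1$.

There are at most $e^{CN\log N}|\cX|$ close pairs. To see this, suppose by symmetry that $t=1$. Then $X'$ is within $1/N$, in operator norm, of $E+t'(X-E)+A$, where $A$ is symmetric, has rank less than $2k$ and has norm at most $C\sqrt N$. Such matrices $A$ admit a $1/N$-net with $e^{CN\log N}$ elements. We take $A$ from this net and $t'$ from an $N^{-2}$-net of $[0,1]$. Given $X$, these choices determine $X'$ up to an error $3/N$, and therefore uniquely.

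If the pair is not close, then $s_{2k}(K)\ge cN^{-3}\max(t,t')\ge c\max(t,t')^{1/2}$ for $t,t'\ge T$. By (\ref{eq:osc}) and (\ref{eq:K}), $|\E_\ba Y_X\overline{Y_{X'}}|\le CT^{2-k/4}\le C\eta^D$. Hence
\begin{equation}\label{eq:second}
\E_\ba|R|^2\le C\eta^D+\frac1{|\cX|^2}\sum_{X,X'\text{ close}}\big|\E_\ba Y_X\overline{Y_{X'}}\big| .
\end{equation}

Consider first the terms with $X'=X$. Let $\Delta/N$ be the eleventh smallest of the distances $|\mu-z|$, where $\mu$ runs over the eigenvalues of $X$. The matrix $K$ is now normal, and
\[
\Big|\frac t{\mu-z}-\frac{t'}{\mu-\bar z}\Big|\ge\max\Big\{\frac{|t-t'|}{|\mu-z|},\frac{\eta(t+t')}{|\mu-z|^2}\Big\}.
\]
Applying (\ref{eq:osc}) with $6$ in place of $k$, we find
\begin{equation}\label{eq:diag}
\E_\ba|Y_X|^2\le C\int_0^\infty\!\!\int_0^\infty\Big(1+\frac{|t-t'|}\Delta+\frac{N\eta(t+t')}{\Delta^2}\Big)^{-3}dt\,dt'\le\frac{C\Delta^3}{N\eta}\,.
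\end{equation}
We always have $\Delta\le CN^{3/2}$. By Lemma \ref{lm:known}, $\E_a\E_\sigma\Delta^3\le CN^\delta$. This gives the second term in (\ref{eq:prop1}).

For $X'\ne X$, we may assume that $s_{19}(X-E)\ge1/N$ for all $X\in\cX$. Otherwise, by the same net as above, one of $e^{CN\log N}$ deterministic matrices determines all off-diagonal moduli of $B$ up to $2/\sqrt N$. This has $\P_a$-probability at most $e^{-cN^2\log N}$. It is negligible, since $|R|\le1/\eta\le e^{CN^2}$.

By symmetry it is enough to consider $t'=rt$ with $0\le r\le1$. Let $r_0$ minimize $s_{10}(Z(1,r))$ over $[0,1]$. Then
\[
2s_{10}(Z(1,r))\ge s_{19}\big(Z(1,r)-Z(1,r_0)\big)\ge|r-r_0|/N .
\]
We also have $s_1(Z(1,r))\ge cN^{-2}$. For $1-r\le N^{-3/2}$ this follows from $\|X'-X\|\ge c/\sqrt N$. For the other $r$ it follows by looking at any non-zero off-diagonal entry of $X$. We apply (\ref{eq:osc}) with $5$ and with $1$ in place of $k$, use (\ref{eq:KZ}), and take the geometric mean of the two bounds. The result is
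\[
\big|\E_\ba Y_X\overline{Y_{X'}}\big|\le C\int_0^\infty dt\,t\,e^{-\eta t}\,\frac N{t^{1/4}}\,\sup_{r_0}\int_0^1\Big(1+\frac{t|r-r_0|}{N^3}\Big)^{-5/4}dr\le\frac{CN^4}{\eta^{3/4}}\,.
\]
Inserted in (\ref{eq:second}), this completes the proof of (\ref{eq:prop1}).

\medskip

For (\ref{eq:prop2}) we need to control linear combinations of several resolvents. Put $\lambda=\exp(-N^{7/4})$. By Proposition \ref{prop:indep}, the set $\cX$ splits into at most $\exp(CN^{5/3})$ classes with the following property. Apart from an event of $\P_a$-probability $\exp(-cN^{9/4})$, which depends only on the moduli of $B$, any distinct $X_1,\dots,X_q$ from one class, with $q\le2p$, satisfy
\begin{equation}\label{eq:indep}
s_k\Big(\sum_{r=1}^q\xi_r\Re\frac1{X_r-z}\Big)\ge\lambda\max_r|\xi_r|\qquad\text{for all }\xi\in\bR^q .
\end{equation}
The exceptional event is again negligible, since $|R|\le1/\eta$.

Fix a class $\cal C$, and expand $\E_\ba|\sum_{X\in\cal C}Y_X|^{2p}$ as a sum over $2p$-tuples. Each term is an integral over $t_1,\dots,t_{2p}\ge T$. Let $X_1,\dots,X_q$ be the distinct matrices in the tuple. Let $\xi_r$ be the sum of the $\pm t_i$ which belong to $X_r$, with the minus sign for the conjugated factors. By (\ref{eq:osc}) and (\ref{eq:indep}), the integrand is bounded by
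\[
Ce^{-\eta\sum_it_i}\Big(1+\frac\lambda N\max_r|\xi_r|\Big)^{-k/2}.
\]

If some matrix occurs only once, then $\max|\xi_r|\ge T\ge M_N^{\eps/4}$. For large $k$ the term is then at most $C\eta^{-2p}(\lambda T/N)^{-k/2}\le M_N^{-2}$.

Otherwise $q\le p$. For $k\ge4p$, the last factor is at most $\prod_r(1+\lambda|\xi_r|/N)^{-2}$. We use it to integrate over one $t_i$ for each $r$, and we use the exponential for the other $2p-q$ variables. The term is thus at most $C(N/\lambda)^q\eta^{-(2p-q)}$, and there are at most $C|\cX|^q$ such tuples. Since $\eta|\cX|\ge M_N^\delta/2$, we obtain
\[
\E_\ba\Big|\frac1{|\cX|}\sum_{X\in\cal C}Y_X\Big|^{2p}\le M_N^{-2}+C\Big(\frac N\lambda\Big)^p\sum_{q\le p}\big(\eta|\cX|\big)^{-(2p-q)}\le e^{CN^{7/4}}M_N^{-2}.
\]
Summing over the classes with Minkowski's inequality costs a factor $\exp(CN^{5/3})$. This proves (\ref{eq:prop2}) and Proposition \ref{prop}. \qed

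\medskip

It remains to state the known results which we used. Call a profile \emph{regular} if all moduli lie in the convex hull of the support of $h$, and if the variances $s_{jk}=\E_\sigma|H_{jk}|^2$ satisfy $|\sum_ks_{jk}-1|\le N^{-1/4}$ for all $j$. By Hoeffding's inequality, the profiles of $H$ and of its rescaled minors are regular with $\P_a$-probability at least $1-e^{-c\sqrt N}$. The same is true in the setting of Theorem \ref{thm:row}.

\begin{lemma}\label{lm:known}
Fix $\kappa,\theta,D>0$ and an integer $k$. The following statements hold uniformly over regular profiles and over $|E|\le2-\kappa$.
\begin{itemize}
\item[1)] Let $v$ be a deterministic unit vector and $N^{-1+\theta}\le\gamma\le1$. With $\P_\sigma$-probability at least $1-N^{-D}$, we have $\Im\langle v,G(E+i\gamma)v\rangle\le C$, there are at least $k$ eigenvalues within $N^{-1+\theta}$ of $E$, and there are at most $N^\theta$ eigenvalues within $1/N$ of $E$.
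\item[2)] There is $\eps_0>0$ such that $\Im\om(E+i\eta)-\Im m_{sc}(E+i\eta)\to0$, uniformly in $N^{-1-\eps_0}\le\eta\le1$.
\item[3)] The expected number of eigenvalues in $[-2+\kappa;2-\kappa]$ which have another eigenvalue within distance $N^{-1-\theta}$ is $o(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_N$ solve $-1/g_j=z+\sum_ls_{jl}g_l$ with $\Im g_j>0$. Let $\rho_a$ be the probability density with Stieltjes transform $N^{-1}\sum_jg_j$. The independent real components of $H$ are centered, are bounded by $C/\sqrt N$ and have variances at least $c/N$. So $H$ is flat and full in the sense of \cite{AEK,EKS}. We quote three facts from Section 2 of these papers; the last one relies on \cite{LSY}. The constants do not depend on the profile.
\begin{itemize}
\item[(i)] The density $\rho_a$ is uniformly H\"older continuous.
\item[(ii)] If $\rho_a(E)\ge c$, $N^{-1+\theta}\le\gamma\le1$ and $\theta'>0$, then $|\langle v,(G-{\rm diag}(g))v\rangle|\le N^{\theta'}(N\gamma)^{-1/2}$ at $z=E+i\gamma$, with probability at least $1-N^{-D}$.
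\item[(iii)] If $\rho_a(E)\ge c$, the $n$-point correlation function of the points $N\rho_a(E)(\lambda_\alpha-E)$, where $\lambda_\alpha$ are the eigenvalues of $H$, agrees with the bulk limit for GOE or GUE up to $O(N^{-c})$, when tested against a fixed function in $C_c^\infty(\bR^n)$.
\end{itemize}

For $\Im z\ge10$, subtracting the equation for $m_{sc}$ from that for $g_j$ gives $\max_j|g_j-m_{sc}|\le CN^{-1/4}$. With (i), it follows that $\rho_a\to\rho_{sc}$ locally uniformly. In the bulk, therefore, $\Im N^{-1}\sum_jg_j\ge c$, and the equation implies $|g_j|\le C$.

Now (ii) gives the first claim of part 1), as well as $c\le\Im m_N(E+i\gamma)\le C$ on any scale $\gamma\ge N^{-1+\theta/2}$. The upper bound at $\gamma_1=N^{-1+\theta/2}$ gives the last claim. Eigenvalues at distance more than $\gamma_2=N^{-1+\theta}$ from $E$ contribute at most $2(\gamma_1/\gamma_2)\Im m_N(E+i\gamma_2)=o(1)$ to $\Im m_N(E+i\gamma_1)$. Hence there are at least $cN\gamma_1\ge k$ other eigenvalues.

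For part 2), we use (iii) with $n=1$. By Baire's theorem in the space of smooth functions $\Phi$ supported in a fixed compact interval, the error is at most $C\|\Phi\|_{C^r}N^{-c}$, for some $r$ and $c>0$ independent of $\Phi$. Let $\phi\ge0$ be a smooth bump of integral one and width $N^{-1-2\eps_0}$, and let $\nu$ be the measure with Stieltjes transform $\om$. If $\eps_0$ is small, we conclude that $\nu*\phi\to\rho_{sc}$ uniformly on compact subsets of $(-2,2)$. Both are probability densities, so the convergence holds also in $L^1(\bR)$. For $\eta\ge N^{-1-\eps_0}$, convolution with $\phi$ changes the Poisson kernel of width $\eta$ by a factor $1+o(1)$, pointwise. This proves part 2).

Part 3) follows from (iii) with $n=2$. The limiting two-point function is bounded, so for every fixed $x>0$ the expected number of bulk pairs at distance at most $x/N$ is at most $(Cx+o(1))N$.
\end{proof}

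\section{Expectations over the moduli}\label{sec:Ea}

Here we prove the two propositions used in Section \ref{sec:prop}. The first one concerns the row $\ba$. The additional matrix $P$ is needed only in Section \ref{sec:row}.

\begin{proposition}\label{prop:osc}
Let $\ba\in\bR^d$ have independent components with density $h$. Let $K$ be complex symmetric with $\Im K\ge0$, and let $P\ge0$ be real symmetric. For $2k\le d$,
\[
\big|\E_\ba\, e^{i\ba\cdot K\ba-\ba\cdot P\ba}\big|\le C_k\big(1+\max\{s_{2k-1}(K),s_k(\Re K)\}\big)^{-k/2}.
\]
Moreover, the projection of $\ba$ on any $k$-dimensional subspace has a density bounded by $C_k$. The constant does not depend on $d$.
\end{proposition}

\begin{proof}
The density of $\ba$ is $\Psi^2$, with $\Psi(x)=\prod_l\varphi(x_l)$. Let $v_1,\dots,v_k$ be real orthonormal vectors. By Plancherel's theorem, for $I\subset\{1,\dots,k\}$,
\[
\Big\|\prod_{j\in I}\partial_{v_j}\Psi\Big\|_2^2=\E\prod_{j\in I}(v_j\cdot\zeta)^2 ,
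\]
where the components of $\zeta$ are independent, with density proportional to $|\widehat\varphi|^2$. This density is even and has all moments. By the inequalities of H\"older and Rosenthal, the right side is at most $C_k$. The Leibniz rule and the Schwarz inequality give
\begin{equation}\label{eq:L1}
\|\partial_{v_1}\cdots\partial_{v_k}\Psi^2\|_1\le C_k .
\end{equation}
By the fundamental theorem of calculus, (\ref{eq:L1}) bounds the joint density of the variables $v_j\cdot\ba$. Choosing the $v_j$ as top eigenvectors of $\Im K$, we deduce that the expectation in the proposition is at most $C_ks_k(\Im K)^{-k/2}$.

To use the real part, write $\exp(-\ba\cdot(\Im K+P)\ba)=\E_\omega\, e^{i\omega\cdot\ba}$ for a Gaussian vector $\omega$. Fix $\omega$, and choose coordinates $y_j$ along the eigenvectors of $\Re K$, with eigenvalues $|e_1|\ge|e_2|\ge\dots$. The phase becomes $\sum_j(e_jy_j^2+\omega_jy_j)$. By van der Corput's lemma,
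\[
\Big|\int_0^ye^{i(e_js^2+\omega_js)}ds\Big|\le C|e_j|^{-1/2},
\]
uniformly in $y$ and $\omega_j$. We integrate by parts once in each of $y_1,\dots,y_k$ and use (\ref{eq:L1}). This gives the bound $C_ks_k(\Re K)^{-k/2}$. The claim follows, because $s_{2k-1}(K)\le s_k(\Re K)+s_k(\Im K)$ and the expectation is at most one.
\end{proof}

The second proposition concerns the moduli of the minor. Its idea is that a matrix of almost low rank has an extremely small minor of large order, while this minor is a polynomial of bounded degree in each variable.

\begin{proposition}\label{prop:indep}
Fix integers $p,k\ge1$, and let $z=E+i\eta$ with $|E|\le2$ and $M_N^{-1}\le\eta\le1$. There is a partition of $\cX$, independent of the moduli, into at most $\exp(CN^{5/3})$ classes, such that the following holds with $\P_a$-probability at least $1-\exp(-cN^{9/4})$. The bound (\ref{eq:indep}), with $\lambda=\exp(-N^{7/4})$, is true for all $q\le2p$ and all distinct $X_1,\dots,X_q$ from one class.
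\end{proposition}

\begin{proof}
For each $X\in\cX$ we fix a sign pattern $(S,\tau)$ which produces it, where $\tau$ denotes the signs in $B$. We regard the moduli of $B$ as variables $x$, and write $B_\tau(x)$ and $X(x)$. A set $V$ of indices \emph{separates} $\tau$ and $\tau'$ if the principal minors $\det B_\tau(x)_V$ and $\det B_{\tau'}(x)_V$ are not proportional polynomials. Every superset of a separating set is separating, as one sees by extracting the coefficient of the product of the additional diagonal variables. We call two elements of $\cX$ \emph{remote} if their patterns are separated by each of at least $N^{2/3}$ pairwise disjoint triples.

Given $X$, at most $\exp(CN^{5/3})$ elements $X'$ are not remote from it. Indeed, a maximal family of disjoint separating triples then covers a set $W$ with $|W|\le3N^{2/3}$. Choose $v\notin W$. There are at most $\exp(CN^{5/3})$ choices for $W$, for $S'$, and for the signs $\tau'$ on the diagonal and in the rows indexed by $W\cup\{v\}$. For other indices $i\neq j$, the two determinants on $\{v,i,j\}$ are proportional. The diagonal signs fix the constant of proportionality. The term $2\Re(B_{vi}B_{ij}B_{jv})$ then fixes the signs $\tau'$ of the entry $(i,j)$. By greedy coloring, $\cX$ therefore splits into at most $\exp(CN^{5/3})$ classes, each consisting of pairwise remote elements.

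Fix distinct $X_1,\dots,X_q$ from one class, with patterns $\tau_r$, and fix $\xi\in\bR^q$ with $\max|\xi_r|=1$. Put
\[
F(x)=\sum_r\xi_r\Re\frac1{X_r(x)-z}=\frac12\sum_r\xi_r\Big[\frac1{X_r(x)-z}+\frac1{X_r(x)-\bar z}\Big].
\]
Let $J=\lceil\sqrt N\rceil$. We can choose disjoint non-empty sets $V_1,\dots,V_J$, of size at most $6p^2$, each separating all pairs $\tau_r,\tau_{r'}$. This is done by picking one unused triple for each pair and each set, which is possible because $6p^2J<N^{2/3}$. Pick $v_l\in V_l$, let $I=\{v_1,\dots,v_J\}$ (in the first block of $\widehat B$, if $\beta=2$), and define
\[
Q(x)=\det F(x)_I\ \prod_{r=1}^q\big|\det(X_r(x)-z)\big|^2 .
\]
By the Schur complement formula, $\pm Q$ is the determinant of the block diagonal matrix with blocks $X_r-z$ and $X_r-\bar z$, bordered by $J$ constant rows and columns. Each variable occurs in at most four entries of each $X_r$. Hence $Q$ is a polynomial of degree at most $n=16p$ in each variable.

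We claim that there is a real point $x^0$, with coordinates at most $C\sqrt N$ in absolute value, such that
\begin{equation}\label{eq:x0}
|Q(x^0)|\ge e^{-N}.
\end{equation}
For one of the sets $V=V_l$ and $v=v_l$, consider the rational functions
\[
f_r=\big[(B_{\tau_r})_V^{-1}\big]_{vv}=\frac{\det(B_{\tau_r})_{V\setminus\{v\}}}{\det(B_{\tau_r})_V}\,.
\]
The determinant of a symmetric or Hermitian matrix with variable entries is an irreducible polynomial. The denominators are thus irreducible and pairwise non-proportional, and they do not divide the numerators. Consequently $f_1,\dots,f_q$ are linearly independent. We regard them as functions of the entries $x/\sqrt N$, so that only finitely many such families occur, independently of $N$. There is therefore a point, taken from a fixed finite set, at which all $(B_{\tau_r})_V$ are invertible and $|\sum_r\xi_rf_r|\ge c$.

Multiply this point by a large constant $\Lambda$. Then $|\det((B_{\tau_r})_V-z)|\ge1$, and
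\[
\Big|\sum_r\xi_r\Re\big[((B_{\tau_r})_V-z)^{-1}\big]_{vv}\Big|\ge\frac c\Lambda-\frac C{\Lambda^2}\ge\frac c{2\Lambda}\,.
\]
We make this choice in each $V_l$. We set the remaining diagonal entries of $B$ equal to $\pm4$, and all other entries equal to zero. At the resulting point $x^0$ the matrix $F_I$ is diagonal. Hence $|Q(x^0)|\ge c^J$, which implies (\ref{eq:x0}).

Next, let $f$ be a polynomial of degree at most $n$ in one variable, and let $|s_0|\le C\sqrt N$. Factorizing $f$ and applying H\"older's inequality, we find
\[
\int\Big|\frac{f(s_0)}{f(s)}\Big|^{\frac1{2n}}h(s)\,ds\le\sup_{u\in\mathbb C}\int\Big(1+\frac{|s_0-s|}{|s-u|}\Big)^{1/2}h(s)\,ds\le N .
\]
Applying this to one variable after the other, we get $\E_a|Q(a)|^{-1/2n}\le N^{N^2}|Q(x^0)|^{-1/2n}$.

Suppose now that $s_k(F(a))\le2\lambda$. We have $\|F\|\le2p/\eta\le e^{CN^2}$, and the product of determinants in $Q(a)$ is at most $e^{CN\log N}$. Therefore
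\[
|Q(a)|\le e^{CN^2}(2\lambda)^{J-k+1}\le\exp\big(-\tfrac12N^{9/4}\big).
\]
By Markov's inequality and (\ref{eq:x0}), this has probability at most $\exp(-cN^{9/4})$.

Finally, we take a union bound over the $e^{CN^2}$ tuples, and over a net of vectors $\xi$ with mesh $\lambda\eta/(2p)$, which also has $e^{CN^2}$ points. Passing from the net to an arbitrary $\xi$ with $\max|\xi_r|=1$ changes $F$ by at most $\lambda$ in norm. This proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:row}}\label{sec:row}

Let $\E=\E_\ba\E_\sigma$, $\eta_*=M_N^{-1+\delta/2}$ and $I=[-2+\kappa;2-\kappa]$. It is enough to show that, for every $\kappa>0$,
\begin{equation}\label{eq:goal}
\E_\ba\int_I\big|\pi^{-1}\Im\om(E+i\eta_*)-\rho_{sc}(E)\big|\,dE\to0 .
\end{equation}
Indeed, both functions are probability densities, so $I$ can then be replaced by $\bR$. We convolve them with the uniform density on $[-\eta(N)/2;\eta(N)/2]$. Since $\eta_*/\eta(N)\to0$, the Poisson kernel of width $\eta_*$ changes this uniform density by $o(1)$ in $L^1$, and the theorem follows.

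We keep the notation $\eps,\eta_\ell,T_\ell,\ell_0$ from the proof of Theorem \ref{thm:main}, and $B,X,w,\Delta$ from Section \ref{sec:prop}. By Lemma \ref{lm:known}, (\ref{eq:goal}) holds with $\eta_{\ell_0}$ in place of $\eta_*$. Our estimates now apply only to $G_{11}$, in which each eigenvalue is weighted with the square of a component of its eigenvector. To remove this weight, we put $\theta=\eps/200$, $s=N^{-5\theta}$, and
\[
y(z)=\frac{\Im w}{N\eta}=\frac1N\Big(1+\sum_\alpha\frac{c_\alpha}{|\mu_\alpha-z|^2}\Big),\qquad f(z)=\frac{1-e^{-sy}}s\,\Im G_{11}(z).
\]
Here $\mu_\alpha$ and $c_\alpha$ are as in (\ref{eq:dw}), with $j=1$. Let $d(E)$ be the distance from $E$ to the spectrum of $B$. The claim (\ref{eq:goal}) follows from the two statements
\begin{gather}
\E_\ba\int_I\big|\E_\sigma f(E+i\eta_*)-\E_\sigma f(E+i\eta_{\ell_0})\big|\,dE\to0,\label{eq:f1}\\
\sup_{\eta\le\eta_{\ell_0}}\E\int_I\big|\Im m_N(E+i\eta)-f(E+i\eta)\big|\,dE\to0 .\label{eq:f2}
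\end{gather}

\medskip

We begin with (\ref{eq:f1}). For $u\in\{0,s\}$, split $\E_\sigma e^{-uy}G_{11}=L_T^u+R_T^u$ as in (\ref{eq:LR}). The factor $e^{-uy}$ is a constant times $e^{-\ba\cdot P\ba}$ with $P\ge0$, so it is allowed in Proposition \ref{prop:osc}. The reduction to $T\ge N^{10}$ and the bounds (\ref{eq:second}) and (\ref{eq:diag}) used only that the profile of $B$ is regular, and they remain valid. We bound all close pairs with the Schwarz inequality, (\ref{eq:diag}) and $\Delta\le CN^{3/2}$. For $\ell\ge\ell_0$ and $\max(\eta_*,\eta_{\ell+1})\le\eta\le\eta_\ell$, this gives
\[
\E_\ba|R^u_{T_\ell}(E+i\eta)|^2\le C\eta^D+\frac{e^{CN\log N}}{\eta M_N}\le CN^{-D}.
\]

For $L^u_{T_\ell}$, we discard the energies with $d(E)<r_\ell=2^{-\ell/4}/N$, which have measure at most $2\cdot2^{-\ell/4}$. Let $V(E)$ be the right side of (\ref{eq:dw}). At the other energies, $w$ varies by at most $V$ between $\eta$ and $\eta_\ell$, and $y$ varies by at most $\eta_\ell V/(Nr_\ell^2)\le V$. The integral of $V$ over these energies in $I$ has expectation at most $C\eta_\ell/r_\ell=C2^{-3\ell/4}$. Hence
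\[
\E_\ba\int_I\big|L^u_{T_\ell}(E+i\eta)-L^u_{T_\ell}(E+i\eta_\ell)\big|\,dE\le CT_\ell^2\,2^{-\ell/4}=C2^{-\ell/20}.
\]
Summing over the at most $N^2$ relevant values of $\ell$, we bound (\ref{eq:f1}) by $CN^{-\eps/20}/s=CN^{-5\theta}$.

\medskip

To prove (\ref{eq:f2}), note that $G-(0\oplus(B-z)^{-1})$ has rank one and Hilbert--Schmidt norm $Ny|G_{11}|$. Also, $\Im G_{11}=N\eta y|G_{11}|^2$ and $\Im m_N=\eta\|G\|_{HS}^2/N$. With $g=y\Im G_{11}$, the triangle inequality gives
\[
\big|\sqrt{\Im m_N}-\sqrt g\,\big|^2\le\frac1N\Im\tr(B-z)^{-1}.
\]
Put $\gamma=N^{-1-\theta}$ and $\gamma'=N^{-1-\eps/2}$. The integral of the right side over $\{d\ge\gamma'\}$ is at most $2\eta/\gamma'=o(1)$. Since $\int\Im m_N\,dE=\pi$, it follows that
\begin{equation}\label{eq:g}
\int_{\{d\ge\gamma'\}}|\Im m_N-g|\,dE=o(1).
\end{equation}

We may assume that $\max_\alpha c_\alpha\le N^{-1+\theta/10}$, and that each interval of length $1/N$ in $[-2+\kappa/4;2-\kappa/4]$ contains at most $N^{\theta/10}$ of the $\mu_\alpha$. By Hoeffding's inequality and Lemma \ref{lm:known}, this fails with probability at most $N^{-D}$, while the integral in (\ref{eq:f2}) never exceeds $\pi+\pi/s$. We split $I$ into three regions, using $0\le f\le g$.

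On $\{d\ge\gamma\}$ we have $y\le N^{3\theta}$, and so $g-f\le syg\le N^{-2\theta}g$. By (\ref{eq:g}), this region contributes $o(1)$ to (\ref{eq:f2}).

On $\{d<\gamma'\}$ we use $f\le|G_{11}|/s$ in the weaker form $f\le\Im G_{11}/s$. By (\ref{eq:osc}), $\E_\ba\Im G_{11}\le C\int_0^\infty(1+t/\Delta)^{-3}dt\le C\Delta$, and $\Delta\le N^\theta$ with probability $1-N^{-D}$. The region has measure at most $2N\gamma'$. Hence the integral of $f$ over it has expectation at most $CN^{6\theta-\eps/2}=o(1)$.

On $\{\gamma'\le d<\gamma\}$, the integral of $f$ is at most that of $\Im m_N$, up to $o(1)$, by (\ref{eq:g}).

It remains to show that $\E\int_{I\cap\{d<\gamma\}}\Im m_N\,dE\to0$. Eigenvalues of $H$ which lie outside of $[-2+\kappa/2;2-\kappa/2]$, or at distance at least $2\gamma$ from the spectrum of $B$, contribute at most $C\eta/\gamma=o(1)$. Every other eigenvalue contributes at most $\pi/N$. By interlacing, it is enough to prove that, on average, only $o(N)$ of the $\mu_\alpha$ in $[-2+\kappa/3;2-\kappa/3]$ have an eigenvalue of $H$ within distance $2\gamma$.

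By part 3) of Lemma \ref{lm:known}, we may discard the $\mu_\alpha$ which have another eigenvalue of $B$ within $N^{-1-\theta/2}$. We may also discard those with $c_\alpha\le N^{-1-\theta/10}$. Indeed, $c_\alpha\ge(v\cdot\ba)^2/N$ for a unit vector $v$ independent of $\ba$, and $v\cdot\ba$ has a bounded density by Proposition \ref{prop:osc}. For the remaining $\alpha$, and for real $x$ with $0<|x-\mu_\alpha|\le2\gamma$,
\[
|w(x)|\ge\frac{c_\alpha}{2\gamma}-C-\sum_{\alpha'\ne\alpha}\frac{c_{\alpha'}}{|\mu_{\alpha'}-x|}\ge\frac12N^{9\theta/10}-CN^{7\theta/10}>0 .
\]
Since $\det(H-x)=-w(x)\det(B-x)$, no such $x$ is an eigenvalue of $H$. Neither is $\mu_\alpha$ itself, because it is simple and $c_\alpha\ne0$. This proves (\ref{eq:f2}) and Theorem \ref{thm:row}. \qed

\end{document}
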